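\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\re}{\operatorname{Re}}

\title{Fixed and periodic points on plane continua with dense canals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the plane fixed point problem for continua obtained by digging
dense canals in a disk, as in the construction of the Lakes of Wada. If
there is one canal, we prove that every homeomorphism of the continuum
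has a fixed point, whether or not it extends to the plane. If there are
finitely many canals, every continuous self-map has a point of period
one or two.

Both statements follow from a theorem on arbitrary non-separating plane
continua: a fixed point free map with non-zero variation along a dense
unbranched canal has a point of period two. The main step is a parity
argument, which shows that such a map cannot follow the canal in both
directions. The general plane fixed point problem is not resolved.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The plane fixed point problem, recorded in the Scottish Book in 1935,
asks whether every continuous self-map of a non-separating plane
continuum has a fixed point (see \cite{bing,BFMOT} for its history). The
positive results are of two kinds. Those of the first kind restrict the
continuum, which may for instance be chainable \cite{hamilton}, arcwise
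connected \cite{hagopian71} or weakly chainable \cite{minc}. Those of the
second kind require a well-behaved extension of the map to the plane.
Cartwright and Littlewood \cite{CL} treated orientation-preserving plane
homeomorphisms, Bell \cite{bell78} all plane homeomorphisms, and Blokh,
Fokkink, Mayer, Oversteegen and Tymchatyn \cite{BFMOT} positively
oriented maps. For confluent maps of the plane there is a point of period
at most two \cite{FMOT}. Outside the plane, Bellamy \cite{bellamy}
constructed a tree-like continuum with a fixed point free homeomorphism.

Bell \cite{bell67}, Sieklucki \cite{sieklucki} and Iliadis \cite{iliadis}
showed that a minimal counterexample has an indecomposable boundary, and
that its complement contains a channel accumulating on all of this
boundary. The classical way to produce such a channel is to dig a dense
canal in a disk. In his problem survey \cite{hagopian}, Hagopian asks
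whether a counterexample can be obtained in this way, and he also notes
that it is unknown whether a fixed point free map can be a homeomorphism.
Our aim is to decide the homeomorphism case for a disk with one canal of
Wada type, and the periodic point problem for any finite number of them.

To be precise, let $D\subset\C$ be a closed disk and let
$\varphi_1,\dots,\varphi_k:[-1,1]\times[0,\infty)\to D$, $k\geq1$, be
continuous injections with disjoint images. Assume that
$\varphi_j^{-1}(\partial D)=[-1,1]\times\{0\}$ and that
$\diam\varphi_j([-1,1]\times\{t\})\to0$ as $t\to\infty$. The set
\[
X\ =\ D\setminus\bigcup_{j=1}^k\varphi_j\big((-1,1)\times[0,\infty)\big)
\]
is a nested intersection of closed topological disks, and hence a
non-separating continuum. We call it a \emph{Wada continuum with $k$
canals} if each ray $t\mapsto\varphi_j(0,t)$ accumulates on all of
$\partial X$. Examples are Wada's island with its lakes filled in, and
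the filled Plykin attractor.

\begin{theorem}[Fixed points on Wada continua]\label{t.wada}
Let $X$ be a Wada continuum with $k$ canals and let $f:X\to X$ be
continuous.
\begin{itemize}
\item[(a)] The map $f^2$ has a fixed point.
\item[(b)] If $k=1$ and $f$ is injective, then $f$ has a fixed point.
\end{itemize}
\end{theorem}

No assumption is made on extensions of $f$. In particular, $f$ need not
preserve the accessible points or act on the prime ends, whereas such an
action is available for the plane maps mentioned above.

Theorem~\ref{t.wada} rests on a statement in which only one channel has
to be well-behaved. Let $X\subset\C$ be any non-separating continuum and
$U=\C\setminus X$. A \emph{crosscut} is an open arc $Q\subset U$ whose
closure is an arc with two distinct endpoints in $X$. The bounded
component of $U\setminus Q$ is its \emph{shadow} $\Sh(Q)$. By a
\emph{canal} we mean a sequence of crosscuts $Q_0,Q_1,\dots$ with
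disjoint closures such that $Q_{n+1}\subset\Sh(Q_n)$ and the \emph{cells}
$V_n=(Q_n\cup\Sh(Q_n))\setminus\Sh(Q_{n+1})$ satisfy
\begin{equation}\label{e.unbranched}
\diam V_n\to0 .
\end{equation}
Thus a canal has no large side branches. It is \emph{dense} if the cells
accumulate on all of $\partial X$. If $f:X\to X$ has no fixed point, join
the images of the endpoints of $Q_n$ by a segment, and count with signs
how often this segment crosses a ray in $U$ from $Q_n$ to infinity. For
large $n$ the result does not depend on $n$. It is the \emph{variation}
$v(f)$ along the canal, in the sense of Bell (see
Section~\ref{s.variation}).

\begin{theorem}[Canal Theorem]\label{t.canal}
Let $X$ be a non-separating plane continuum and let $f:X\to X$ be
continuous without fixed points. Suppose $v(f)\neq0$ along a dense canal.
Then:
\begin{itemize}
\item[(a)] $v(f)=-1$ and $f(\partial X)\supset\partial X$;
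\item[(b)] if $f$ is a homeomorphism, then $v(f^{-1})=0$ along this canal;
\item[(c)] $f$ has a point of period two.
\end{itemize}
\end{theorem}

For minimal counterexamples, (a) is known from \cite{BFMOT}, where it is
shown that exactly one prime end, the \emph{outchannel}, has non-zero
variation. The new assertions are (b) and (c). They also restrict the
shape of a periodic point free example in general.

\begin{corollary}\label{c.treelike}
Suppose $X$ is a tree-like plane continuum, $f:X\to X$ has no point of
period one or two, and no proper subcontinuum is mapped into itself. Then
the outchannel is branched: no chain of crosscuts of non-zero variation
which defines it satisfies \eqref{e.unbranched}.
\end{corollary}

We stress the limits of these results. They do not settle the plane fixed
point problem. They also answer Hagopian's question only in part, since
for non-injective maps we obtain period two, and since the simple dense
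canals of the literature need not satisfy \eqref{e.unbranched}.

Section~\ref{s.prelim} provides the topological tools. The Canal Theorem
is proved in Section~\ref{s.proof} and applied in
Section~\ref{s.applications}. Section~\ref{s.problems} describes the
cases that remain.

\section{Winding Numbers along Canals}\label{s.prelim}

In this section we set up Bell's variation in a form which allows us to
move the crosscut and the point of observation independently. We then
record three elementary facts on paths.

\subsection{Notation}

Throughout, $X$ is a non-separating plane continuum and
$U=\C\setminus X$. Recall that $X$ has a neighbourhood basis of closed
Jordan disks. Angles are measured in full turns, so that $\arg$ takes
values in $\R/\Z$. Unless stated otherwise, paths are parametrised by
$r\in[0,\infty)$ and limits refer to $r\to\infty$.

A continuous map $G:\C\to\C$ is \emph{admissible} if $G(X)\subset X$ and
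$G$ has no fixed point in $X$. Every fixed point free self-map of $X$ has
an admissible extension. For admissible $G$ there are a closed Jordan
disk $N$ containing $X$ in its interior, a number $d>0$ and a continuous
function $\theta:N\to\R$ such that
\begin{equation}\label{e.theta}
|G(z)-z|\geq d\quad\text{and}\quad\theta(z)\equiv\arg(G(z)-z)
\qquad\text{for all } z\in N .
\end{equation}

Let $\gamma$ be a compact path from $x_0\in X$ to $x_1\in X$ and let
$y\in U\setminus\gamma$. Choose a path $\beta$ from $x_0$ to $x_1$ in a
closed Jordan disk which contains $X$ but not $y$. We denote by
$w(\gamma;y)$ the winding number of the loop $\beta-\gamma$ around $y$.
Equivalently, if $\Lambda$ is a continuous branch of $\arg(\,\cdot-y)$ on
$X$, then $w(\gamma;y)$ is $\Lambda(x_1)-\Lambda(x_0)$ minus the increment
of $\arg(\,\cdot-y)$ along $\gamma$. The number $w$ is invariant under
orientation-preserving homeomorphisms of $\C$, and it has the following
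properties.
\begin{itemize}
\item[(W1)] The function $w(\gamma;\cdot)$ is locally constant on
$U\setminus\gamma$ and vanishes on the unbounded component of this set.
\item[(W2)] If $E\subset U$ is closed in $\C$, then $w(\gamma;\cdot)=0$
on $E$ whenever $\diam\gamma$ is small enough.
\item[(W3)] Let $A,B\subset X$ be continua and let $\gamma,\gamma'$ run
from $A$ to $B$. If all four sets lie in a round disk which omits $y$,
then $w(\gamma;y)=w(\gamma';y)$.
\end{itemize}
For (W2), note that $E$ lies in a closed, connected, unbounded subset of
$U$. For (W3), compare $\Lambda$ with a branch of the argument on the
round disk.

\begin{lemma}\label{l.pullback}
Let $F:\C\to\C$ be continuous with $F(X)\subset X$. Suppose
$y\in U\setminus F(\gamma)$ and $F^{-1}(y)$ is discrete. Then
\[
w(F\circ\gamma;y)\ =\ \sum_{F(z)=y}\deg_z(F)\,w(\gamma;z),
\]
where $\deg_z$ is the local degree.
\end{lemma}

\begin{proof}
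Take $\beta$ in a Jordan disk $N'\supset X$ so small that $F(N')$ lies in
a Jordan disk containing $X$ but not $y$. Then $N'$ contains no preimage
of $y$, so the loop $\beta-\gamma$ computes every $w(\gamma;z)$, and its
image computes $w(F\circ\gamma;y)$. The assertion is the argument
principle for this loop.
\end{proof}

\subsection{The variation of a canal}\label{s.variation}

Fix a canal $(Q_n)$. Orient $Q_n$ so that its shadow lies on the right,
and let $a_n$ and $b_n$ be its initial and final points. Then
$w(Q_n;\cdot)$ equals $1$ on $\Sh(Q_n)$ and $0$ on the other component of
$U\setminus Q_n$. Under a Riemann map of $U\cup\{\infty\}$, the cell
$V_n$ corresponds to a quadrilateral with two sides on the unit circle
(see \cite[Chapter 2]{pommerenke}). The cluster sets along these sides,
taken from within the quadrilateral, are continua
\[
A_n,B_n\subset X\cap\overline{V_n}\qquad\text{with}\qquad
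a_n,a_{n+1}\in A_n,\quad b_n,b_{n+1}\in B_n .
\]

Choose an injective path $R:[0,\infty)\to U$ with $R(n)\in Q_n$ and
$R([n,n+1])\subset V_n$. We call it the \emph{axis}. The canal is dense
exactly when the limit set of $R$ is $\partial X$. Choose also a
continuous function $\dep$ on $\bigcup_nV_n$ which equals $n$ on $Q_n$
and maps $V_n$ into $[n,n+1]$. A path $z$ in $U$ \emph{goes down the
canal} if for each $n$ it eventually stays in $\Sh(Q_n)$. In that case
$\dep z\to\infty$ and $z-R(\dep z)\to0$.

For a continuous map $H:\C\to\C$ with $H(X)\subset X$, put
\[
W_H(s,y)\ =\ w\big([H(a_n),H(b_n)];y\big),\qquad n=\lfloor s\rfloor ,
\]
where $[\,\cdot\,,\cdot\,]$ denotes the straight segment.

\begin{lemma}\label{l.constant}
There is a positive continuous function $\delta$ with $\delta(s)\to0$ as
$s\to\infty$, such that $W_H$ is defined and locally constant on
\begin{equation}\label{e.far}
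\{(s,y)\in[0,\infty)\times U\ :\ |y-H(R(s))|>\delta(s)\}.
\end{equation}
On this set, $W_H(s,y)=w(H\circ Q_{\lfloor s\rfloor};y)$.
\end{lemma}

\begin{proof}
By \eqref{e.unbranched} we can choose $\delta$ so that
$H(\overline{V_n})$ lies within distance $\delta(s)$ of $H(R(s))$
whenever $|n-s|\leq2$. Apply (W1), and (W3) with the continua $H(A_n)$
and $H(B_n)$.
\end{proof}

We only use $W_H$ on the set \eqref{e.far}. If $y$ stays a definite
distance away from $H(R(s))$ and $s$ is large, then $W_H(s,y)$ is
unaffected by a given orientation-preserving change of coordinates. For
admissible $G$, the number
\[
v(G)\ =\ W_G(s,R(s))
\]
is the same for all large $s$. This is the variation of $G$ along the
canal. It only depends on $G|_X$.

\subsection{Crossing and synchronising paths}

\begin{lemma}\label{l.crossing}
Let $p<q$ be continuous real functions on $[0,\infty)$ and
$\Sigma=\{(r,t):p(r)\leq t\leq q(r)\}$. Let $Z\subset\Sigma$ be closed
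and disjoint from the graphs of $p$ and $q$. Suppose some locally
constant function on $\Sigma\setminus Z$ takes different values on these
graphs. Then every neighbourhood $O$ of $Z$ in $\Sigma$ contains a path
which starts on $\{r=0\}$ and along which $r\to\infty$.
\end{lemma}

\begin{proof}
For each $j\geq1$, the set $Z$ separates top from bottom in the rectangle
$\Sigma\cap\{r\leq j\}$. It therefore contains a continuum joining
$\{r=0\}$ to $\{r=j\}$. Cover $Z$ by a locally finite family of bounded,
connected, relatively open subsets of $O$. By K\"onig's lemma this family
contains an infinite chain of distinct sets, the first of which meets
$\{r=0\}$. Take a path through this chain.
\end{proof}

The next statement is a version of the mountain climbing theorem
\cite{homma}.

\begin{lemma}\label{l.climbing}
Let $p,q:[0,\infty)\to\R$ be continuous and tend to $+\infty$, with
$q(0)<\min p$. Let $\eta:\R\to(0,\infty)$ be continuous. Then there are
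continuous $\alpha,\beta:[0,\infty)\to[0,\infty)$, tending to infinity,
with $\alpha(0)=0$ and $|p(\alpha)-q(\beta)|<\eta(p(\alpha))$.
\end{lemma}

\begin{proof}
After a sufficiently fine approximation, $p$ and $q$ are piecewise
linear, have no constant piece, and have no common value at their
vertices. Here $0$ counts as a vertex. The set
$\{(\alpha,\beta):p(\alpha)=q(\beta)\}$ is then a properly embedded
one-manifold in the quadrant. Its boundary consists of the points
$(0,\beta)$ with $q(\beta)=p(0)$, and their number is odd. Hence some
component is a half-line. Both coordinates tend to infinity along it.
\end{proof}

In our applications $p$ and $q$ are parameters on the axis, and we write
the conclusion as $p(\alpha)\approx q(\beta)$. We always take $\eta$ so
small that the oscillation of $R$ between these two parameters tends to
zero and stays below any bound required in the argument at hand.

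\begin{lemma}\label{l.order}
Let $\alpha,\beta:[0,\infty)\to[0,\infty)$ and $p,q:[0,\infty)\to\R$ be
continuous and tend to $+\infty$. If $p(\alpha)<p(\beta)$ and
$q(\alpha)\neq q(\beta)$ everywhere, then $q(\alpha)<q(\beta)$
everywhere.
\end{lemma}

\begin{proof}
The functions $\alpha$ and $\beta$ never agree. Call the larger one $\mu$
and the smaller one $\nu$. If $g$ is continuous and tends to $+\infty$,
there are arbitrarily large $c$ with $g<g(c)$ on $[0,c)$. At a time when
$\mu=c$ we get $g(\nu)<g(\mu)$. For $g=p$ this shows that $\mu=\beta$.
For $g=q$ it gives the desired inequality at one time, and hence at all
times.
\end{proof}

\section{Proof of the Canal Theorem}\label{s.proof}

Throughout this section we fix a dense canal with axis $R$. We first show
that non-zero variation forces a map to follow the axis outwards, and
that this in turn forces the variation to be $-1$. We then exclude that
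the map follows the axis inwards as well. This makes the variation
multiplicative, so that a fixed point free second iterate would have
variation both $-1$ and $+1$.

\subsection{Tracks}

A \emph{track} of an admissible map $G$ is a path $r\mapsto(s,t)$ in
$[0,\infty)^2$ with
\[
s\to\infty,\qquad t\to\infty,\qquad R(t)-G(R(s))\to0 .
\]
By \eqref{e.theta}, after an initial piece is discarded we have either
$t<s$ throughout or $t>s$ throughout. The track is called \emph{outward}
in the first case and \emph{inward} in the second.

\begin{lemma}\label{l.between}
Let $s,p,q:[0,\infty)\to[0,\infty)$ be continuous, with $s\to\infty$ and
$p<q$. Suppose $W_G(s,R(p))$ and $W_G(s,R(q))$ are defined and different
for all $r$. Then $G$ has a track consisting of points $(s(r),t)$ with
$p(r)\leq t\leq q(r)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.crossing} to the function $W_G(s(r),R(t))$. The sets
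$Z$ and $O$ are given by the conditions that $|R(t)-G(R(s))|$ is at most
$\delta(s)$, respectively less than $2\delta(s)$. Along the resulting
path $R(t)$ approaches $X$, so $t\to\infty$.
\end{proof}

\begin{lemma}\label{l.outward}
If $v(G)\neq0$, then $G$ has an outward track and
$G(\partial X)\supset\partial X$. If in addition $G^2$ is admissible,
then $G^2$ has an outward track.
\end{lemma}

\begin{proof}
For large $s$ we have $W_G(s,R(0))=0$ by (W2), while $W_G(s,R(s))\neq0$.
Lemma~\ref{l.between} gives an outward track $(s,t)$. Along it $R(t)$
accumulates on all of $\partial X$, which gives the inclusion. Finally,
after discarding an initial piece, Lemma~\ref{l.climbing} provides
$\alpha,\beta$ with $t(\alpha)\approx s(\beta)$. Then
$(s(\alpha),t(\beta))$ is an outward track of $G^2$.
\end{proof}

\subsection{The sign of the variation}

The arguments below look at the moments when a path reaches a new extreme
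position in the plane. Extreme positions play a similar role in the proof
of the uniqueness of the outchannel in \cite{BFMOT}. We first choose
coordinates which provide two such positions.

Fix $m$. Push $Q_m$ slightly to the side facing infinity, keeping its
endpoints, and drag the new arc across the point $\infty$. Together with
$\overline{Q_m}$, it now bounds a closed disk in $\C$ containing $X$. By
the Schoenflies theorem, an orientation-preserving change of coordinates
makes this the closed unit disk $\overline\D$, with
\[
X\cap\partial\D=\{-1,1\},\qquad a_m=-1,\qquad b_m=1,\qquad R(m)=i,
\]
and with $Q_m$ equal to the upper half circle. We call these \emph{normal
coordinates at $m$}. The set $\D\setminus X$ has two components, both
simply connected. One is $V=\Sh(Q_m)$, and the other, $V'$, borders on
the lower half circle.

Let $G$ be admissible. Denote by $p_-\in(-\frac14,\frac14)$ the argument
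of $G(-1)+1$ and by $p_+\in(\frac14,\frac34)$ the argument of $G(1)-1$.

\begin{lemma}\label{l.normal}
If $m$ is large, then in normal coordinates at $m$
\[
\theta(1)-\theta(-1)\ =\ p_+-p_--1-v(G).
\]
\end{lemma}

\begin{proof}
Choose $m$ so large that $\overline{Q_m}\subset N$,
$G(\overline{Q_m})\cap\overline{Q_m}=\emptyset$ and
$v(G)=w(G\circ Q_m;R(m))$. These properties survive the change of
coordinates. The function $G(z')-z$ has no zero on
$\overline{Q_m}\times\overline{Q_m}$. The increment of its argument along
the diagonal can therefore be computed in three steps: move $z$ from $-1$
to $i$, then $z'$ from $-1$ to $1$, and then $z$ from $i$ to $1$.

Let $\Lambda$ be the branch of $\arg(\,\cdot-i)$ on $X$ with values in
$(-\frac12,0)$. Since $G(\pm1)\in\overline\D$, the first step contributes
$\Lambda(G(-1))-p_-$ and the third contributes $p_+-1-\Lambda(G(1))$. By
the definition of $w$, the second contributes
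$\Lambda(G(1))-\Lambda(G(-1))-v(G)$.
\end{proof}

\begin{proposition}\label{p.sign}
Let $G$ be admissible, and let $H:\C\to\C$ be continuous with
$H(X)\subset X$ and $H(\partial X)\supset\partial X$. Let
$r\mapsto(s,z)\in[0,\infty)\times U$ be a path along which $|z-H(R(s))|$
is bounded away from zero and
\[
s\to\infty,\qquad H(R(s))-G(z)\to0,\qquad W_H(s,z)\neq0 .
\]
If $z$ goes down the canal, then $v(G)=-1$. Otherwise $v(G)=0$.
\end{proposition}

\begin{proof}
Write $x_0=H(a_n)$ and $x_1=H(b_n)$, where $n=\lfloor s\rfloor$. By (W2),
$z$ approaches $X$. Fix a ray in $U$ from $z(0)$ to infinity. For large
$r$ the segment $[x_0,x_1]$ misses this ray, so by (W1) it meets
$z([0,r])$. As $n$ takes all large values, $z$ accumulates on every point
of $\partial X\subset H(\partial X)$.

Pass to normal coordinates at a large $m$. The segment $[x_0,x_1]$ lies
in $\overline\D$, so (W1) shows that eventually $z\in\D$. Hence $z$
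eventually stays in $V$ or eventually stays in $V'$. We show that
$v(G)=-1$ in the first case and $v(G)=0$ in the second. The same case
then occurs for all large $m$, and the proposition follows.

Suppose $z$ stays in $V$. Changing an initial piece, we let it start at
$i$. For $x\in X$, let $\Lambda(x,z)$ be the branch of $\arg(x-z)$
obtained by continuation in $V$ from $\Lambda(x,i)\in(-\frac12,0)$. Since
$x_j-G(z)\to0$, the distance from $\Lambda(x_j,z)-\theta(z)$ to the
nearest integer tends to zero. For large $r$ this integer is locally
constant, because $x_j$ only jumps within the small continua $H(A_n)$ or
$H(B_n)$. Thus
\begin{equation}\label{e.limits}
\Lambda(x_j,z)-\theta(z)\ \to\ k_j\in\Z\qquad(j=0,1),
\end{equation}
and $k_1-k_0=W_H(s,z)\neq0$.

Since $z$ accumulates at $1$, there are arbitrarily late times at which
$\re z$ is at least as large as at all earlier times, and $z\to1$ along
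these times. Fix such a time and choose an arc from $i$ to $z$ within the
path traversed so far. Extend it by the vertical ray above $i$ and the
horizontal ray to the right of $z$. The result is a properly embedded
line $\ell$. For $x\notin\ell$, consider two branches of $\arg(x-z)$. The
first takes values in $(0,1)$. The second is obtained by continuing
$\arg(x-i)\in(-\frac34,\frac14)$ along the arc, and it agrees with
$\Lambda(x,z)$ for $x\in X$. Their difference is constant on each side of
$\ell$. Letting $x\to\infty$, we see that the second branch minus the
first is $0$ on one side and $-1$ on the other.

Along the chosen times $x_0$ and $x_1$ tend to $G(1)$, so the first
branch tends to $p_+$ at both points. As $k_0\neq k_1$,
\eqref{e.limits} yields
\[
\{\theta(1)+k_0,\ \theta(1)+k_1\}\ =\ \{p_+-1,\ p_+\}.
\]
Now use the times at which $\re z$ is smallest, a horizontal ray to the
left, and the branch with values in $(-\frac12,\frac12)$. The same
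argument gives
\[
\{\theta(-1)+k_0,\ \theta(-1)+k_1\}\ =\ \{p_--1,\ p_-\}.
\]
Therefore $\theta(1)-\theta(-1)=p_+-p_-$, and $v(G)=-1$ by
Lemma~\ref{l.normal}.

If $z$ stays in $V'$, we carry out this computation after complex
conjugation. This replaces $\theta$, $p_+$, $p_-$ by $-\theta$, $1-p_+$,
$-p_-$. We obtain $\theta(1)-\theta(-1)=p_+-p_--1$, that is, $v(G)=0$.
\end{proof}

\begin{lemma}\label{l.minusone}
If an admissible map $G$ has an outward track, then $v(G)=-1$.
\end{lemma}

\begin{proof}
Along an outward track $(s,t)$ we eventually have
$W_{\mathrm{id}}(t,R(s))=1$. Apply Proposition~\ref{p.sign} to the path
$(t,R(s))$, with $H=\mathrm{id}$.
\end{proof}

\subsection{The direction of tracks}

The following statement is the core of the proof. Its symmetry argument
is related to the universal chord theorem (see \cite{hopf}). Parity
obstructions for closed piecewise linear curves are studied in
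\cite{skopenkov}.

\begin{proposition}\label{p.direction}
An admissible map cannot have both an outward and an inward track.
\end{proposition}

\begin{proof}
Suppose $G$ has both. We pass to normal coordinates and discard the part
of the axis before $i$. Then $\re R<1$ and $\sup\re R=1$. Let
$N,d,\theta$ be as in \eqref{e.theta}. Since $R$ is injective, there is a
continuous branch $\Theta(s,t)$ of $\arg(R(t)-R(s))$ on $\{s>t\geq0\}$.

\smallskip
\emph{Step 1: Normalisation of $\theta$.} Call a path $(s,t)$
\emph{loose} if $s\to\infty$ and, at all times,
\[
s>t,\qquad R(s)\in N,\qquad|R(t)-G(R(s))|<d/2 .
\]
Along such a path, $\Theta(s,t)-\theta(R(s))$ stays within $\frac1{12}$
of a fixed integer. This integer is the same for all loose paths. Indeed,
there are arbitrarily large $s^*$ with $\re R(t)\leq\re R(s^*)$ for all
$t<s^*$. Any two loose paths pass through $\{s=s^*\}$ if $s^*$ is large.
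The function $\Theta(s^*,\cdot)$ varies by at most $\frac12$, so the two
integers differ by less than $\frac23$. Adding an integer to $\theta$, we
may assume that
\begin{equation}\label{e.loose}
|\Theta(s,t)-\theta(R(s))|<\tfrac1{12}
\quad\text{along every loose path.}
\end{equation}

\smallskip
\emph{Step 2: Frames.} Choose $0<\eps<d/20$ such that $|G(z)-G(z')|<d/10$
and $|\theta(z)-\theta(z')|<\frac1{100}$ whenever $z,z'\in N$ and
$|z-z'|<2\eps$. A \emph{frame} is a path
$r\mapsto(c,l,y,u)\in\C\times[0,\infty)^3$ with the following properties.
\begin{itemize}
\item[(F1)] $l<y<u$ and $y\geq y(0)$ at all times, and $l\to\infty$.
\item[(F2)] The open disk $B$ of radius $\eps$ around $c$ lies in $N$ and
contains $R(l)$ and $R(u)$.
\item[(F3)] $|R(y)-G(c)|<d/10$.
\end{itemize}
In particular, $R(y)$ has distance greater than $d/2$ from $B$.

We claim that a frame exists. Let $(s,t)$ be an outward and $(s^+,t^+)$
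an inward track. Applying Lemma~\ref{l.climbing} twice and discarding
initial pieces, we find $\alpha,\beta,\gamma\to\infty$ with
\[
s^+(\alpha)\approx s(\beta),\qquad t^+(\alpha)\approx s(\gamma).
\]
Put $u=s(\gamma)$, $y=t(\gamma)$, $l=t(\beta)$ and $c=R(u)$. Both $R(u)$
and $R(l)$ are asymptotic to $G(R(s(\beta)))$, and $R(y)-G(R(u))\to0$.
For large $r$ we therefore have $l\neq y$. We also have
$s(\beta)<s(\gamma)$, as $(s^+,t^+)$ is inward. Lemma~\ref{l.order} gives
$l<y$, and $y<u$ holds because $(s,t)$ is outward. Starting at the last
time at which $y$ takes some large value, we obtain a frame.

\smallskip
\emph{Step 3: A second intermediate parameter.} Consider any frame. Since
$y(0)<\min u$, Lemma~\ref{l.climbing} gives $\alpha,\beta$ with
$\alpha(0)=0$ and $u(\alpha)\approx y(\beta)$. From now on, $c,l,y,u,B$
denote the values at $\alpha$, and
$\tilde c,\tilde l,\tilde y,\tilde u$ the values at $\beta$. The path
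$(c,l,y,u)$ is still a frame, with the same initial point as before. Put
\[
y'=\tilde l .
\]
Since $u\approx\tilde y$, properties (F2) and (F3) give
$|R(u)-G(R(y'))|<d/4$. All of $B$ thus lies within $d/4+2\eps<d/2$ of
$G(R(y'))$. By \eqref{e.theta}, $R(y')$ has distance greater than $d/2$
from $B$.

We check that $l<y'<u$. The points $R(y)$ and $R(y')$ are far from
$R(u)$, so neither $y$ nor $y'$ lies between $u$ and $\tilde y$. As
$y'<\tilde y$ and $y<u$, it follows that $y'<u$ and $y<\tilde y$.
Moreover $l\neq\tilde l$, because $R(l)\in B$ and $R(\tilde l)\notin B$.
Lemma~\ref{l.order} now gives $l<\tilde l=y'$. Note that both
$(\tilde u,\tilde y)$ and $(y',l)$ are loose paths.

\smallskip
\emph{Step 4: Parity.} For $l<t<u$ with $R(t)\notin[R(l),R(u)]$, let
$\phi\in(-\frac12,\frac12)$ be the argument of
$(R(t)-R(u))/(R(t)-R(l))$, and put
\[
h(r,t)\ =\ \Theta(u,t)-\Theta(t,l)-\phi .
\]
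This function is continuous and takes values in $\frac12+\Z$. Let $h_0$
be its constant value at $t=y$, and $h_1$ its constant value at $t=y'$.
The number $h_0$ is constant along the whole original frame, so it can
also be computed at $\beta$. Hence
\[
h_0+h_1\ =\ \big[\Theta(\tilde u,\tilde y)-\Theta(y',l)\big]
+\big[\Theta(u,y')-\Theta(\tilde y,y')\big]-\phi_0-\phi_1 ,
\]
where $\phi_0,\phi_1$ are the corresponding values of $\phi$.

By \eqref{e.loose}, the first bracket is within $\frac16$ of
$\theta(R(\tilde u))-\theta(R(\tilde l))$, which has modulus less than
$\frac1{100}$. The second bracket has modulus less than $\frac1{100}$,
since $u\approx\tilde y$. Finally $|\phi_0|,|\phi_1|<\frac1{30}$, as these
angles are subtended by a disk of radius $\eps$ at distance greater than
$d/2$. The integer $h_0+h_1$ is therefore zero. Since
$h_0\in\frac12+\Z$, we conclude that
\[
h_1=-h_0\neq h_0 .
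\]

\smallskip
\emph{Step 5: Descent.} By Step 4, $y$ and $y'$ never agree. Apply
Lemma~\ref{l.crossing} to the function $h$ on the strip between their
graphs, with
\[
Z=\{(r,t):R(t)\in[R(l),R(u)]\},\qquad O=\{(r,t):R(t)\in B\}.
\]
Here $Z\subset O$ because $B$ is convex. After a further
reparametrisation which keeps the initial point, we obtain a continuous
function $t$, strictly between $y$ and $y'$, with $R(t)\in B$. If $y<y'$,
replace $u$ by $t$. If $y'<y$, replace $l$ by $t$. In both cases the
result is again a frame, for the same $\eps$.

This operation removes from $[l(0),u(0)]$ a subinterval containing
$y'(0)$ and one of the two endpoints. The image of this subinterval under
$R$ has diameter greater than $d/2$. Repeating Steps 3--5, we find
infinitely many non-overlapping intervals with this property inside one
compact interval. This contradicts the uniform continuity of $R$ on that
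interval.
\end{proof}

\subsection{The inverse and the second iterate}

\begin{proof}[Proof of Theorem~\ref{t.canal}]
Let $F$ be an admissible extension of $f$. By Lemma~\ref{l.outward}, $F$
has an outward track and $f(\partial X)\supset\partial X$.
Lemma~\ref{l.minusone} gives $v(F)=-1$, which proves (a). By
Proposition~\ref{p.direction}, $F$ has no inward track.

Suppose $f$ is a homeomorphism and $v(f^{-1})\neq0$. Then an admissible
extension of $f^{-1}$ has an outward track $(s,t)$, and $(t,s)$ is an
inward track of $F$. This contradiction proves (b).

For (c), assume that $f^2$ has no fixed point. Then $F^2$ is admissible,
and Lemmas~\ref{l.outward} and~\ref{l.minusone} give
\begin{equation}\label{e.second}
v(F^2)=-1 .
\end{equation}
We compute this number in a second way, by pulling back the axis. Give
$U$ a smooth structure in which the properly embedded ray $R$ is smooth.
By a fine approximation on the open set $F^{-1}(U)\subset U$, we may
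assume that $F$ is smooth there and transverse to $R$. This does not
change $f$, the variations or the tracks.

There is $\rho>0$ such that, for large $s$, every $z$ with $F(z)=R(s)$
satisfies
\begin{equation}\label{e.rho}
|z-R(s)|\geq\rho\quad\text{and}\quad|z-F(R(s))|\geq\rho .
\end{equation}
Otherwise some limit point of $R$ would be fixed by $f$ or by $f^2$.
Choose a large $T$ such that $R(T)$ is a regular value, and let
\[
M=\{(s,z):s\geq T,\ F(z)=R(s)\}.
\]
This is a one-manifold, closed in $[T,\infty)\times\C$, with boundary in
$\{s=T\}$. By \eqref{e.rho} and Lemma~\ref{l.constant}, the weights
\[
\omega_0=W_{\mathrm{id}}(s,z),\qquad\omega_1=W_F(s,z)
\]
are constant on each component of $M$. Lemma~\ref{l.pullback}, applied to
$Q_{\lfloor T\rfloor}$ and to $F\circ Q_{\lfloor T\rfloor}$, gives
\begin{equation}\label{e.sums}
v(F)=\sum_{(T,z)\in M}\deg_z(F)\,\omega_0,\qquad
v(F^2)=\sum_{(T,z)\in M}\deg_z(F)\,\omega_1 .
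\end{equation}
On a component with a non-zero weight, $z$ stays in the convex hull of
$X$. In particular, the sums are finite. The two endpoints of a compact
arc in $M$ have opposite local degrees, so their contributions cancel.
Only the half-lines in $M$ with $(\omega_0,\omega_1)\neq(0,0)$ remain,
and $s\to\infty$ along each of them. We claim that they all have weights
$(1,-1)$.

First, $z$ goes down the canal along such a half-line. If
$\omega_0\neq0$, this holds because $z\in\Sh(Q_{\lfloor s\rfloor})$. If
$\omega_1\neq0$, it follows from \eqref{e.second} and
Proposition~\ref{p.sign} with $G=F^2$ and $H=F$, since $F(R(s))=F^2(z)$.

Put $t=\dep z$. Then $(t,s)$ is a track of $F$. It is not inward, so
eventually $t>s$, and hence $\omega_0=1$. The points $z$ and $R(t)$ lie
in a common cell, which is connected and small. By \eqref{e.rho}, it
follows that eventually $\omega_1=W_F(s,R(t))$. If this number differed
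from $W_F(s,R(s))=-1$, then Lemma~\ref{l.between} with $p=s$ and $q=t$
would produce an inward track of $F$. Thus $\omega_1=-1$, as claimed.

Now \eqref{e.sums} gives $v(F^2)=-v(F)=1$, contradicting
\eqref{e.second}.
\end{proof}

\section{Wada Continua and Tree-like Continua}\label{s.applications}

\subsection{Wada continua}

Let $X$ be a Wada continuum with $k$ canals. If $t_n\nearrow\infty$
slowly enough, the crosscuts $\varphi_j((-1,1)\times\{t_n\})$ form a
dense canal in the sense of the introduction. Denote the variation along
it by $v_j$. The next lemma is a case of Bell's formula `index equals
variation plus one' \cite{BFMOT}. We include the proof in our notation.

\begin{lemma}\label{l.index}
Every admissible map $G$ satisfies $v_1(G)+\dots+v_k(G)=-1$.
\end{lemma}

\begin{proof}
Remove from $D$ the part of each canal before a crosscut $Q^j$, and call
the remaining closed Jordan disk $D'$. If the $Q^j$ are deep enough, then
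$G$ has no fixed point in $D'$, the set $G(\overline{Q^j})$ misses
$\overline{Q^j}$, and $v_j(G)=w(G\circ Q^j;y_j)$ for $y_j\in Q^j$. In
particular, the vector field $G(z)-z$ has winding number $0$ along
$\partial D'$.

Cutting the canals further down gives a smaller disk $D''\supset X$.
Choose a path $\beta_j$ in $D''\setminus\overline{Q^j}$ with the same
endpoints as $G\circ Q^j$. Define $G':\partial D'\to D'$ to be $G$ on
$X\cap\partial D'$ and to run along $\beta_j$ on $Q^j$. This map has no
fixed point. Contracting $D'$ to an interior point shows that $G'(z)-z$
has winding number $1$ along $\partial D'$.

On $Q^j$, both increments of the argument can be computed in three steps
as in Lemma~\ref{l.normal}, with $z$ resting at $y_j$ while its image
moves. Only the middle steps differ. Since $\partial D'$ traverses $Q^j$
against its orientation, the increment for $G$ exceeds that for $G'$ by
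the winding number of $\beta_j-G\circ Q^j$ around $y_j$. This number is
$v_j(G)$. Summing over $j$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.wada}]
Suppose $f$ has no fixed point. By Lemma~\ref{l.index}, its variation
along some canal is non-zero. Theorem~\ref{t.canal}(c) then gives a point
of period two, which proves (a).

Assume in addition that $k=1$ and that $f$ is injective. The continuum
$f(X)$ is homeomorphic to $X$, so it is non-separating by Alexander
duality. It contains $\partial X$ by Theorem~\ref{t.canal}(a), and
therefore equals $X$. Thus $f^{-1}$ is a fixed point free self-map of
$X$, and Lemma~\ref{l.index} gives $v_1(f^{-1})=-1$. This contradicts
Theorem~\ref{t.canal}(b), and (b) follows.
\end{proof}

\subsection{Tree-like continua}

We use the following result from \cite{BFMOT}. Let $T(X)$ be the union of
a plane continuum $X$ with its bounded complementary domains. Suppose a
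perfect map $F$ of the plane has no fixed point in $T(X)$, and $X$ is
minimal among continua with $F(X)\subset T(X)$. Then $X$ has a unique
outchannel. This is a prime end with principal set $X$, defined by
crosscuts of non-zero variation.

\begin{proof}[Proof of Corollary~\ref{c.treelike}]
Every subcontinuum of $X$ is non-separating, so the quoted result applies
to a perfect extension of $f$. Suppose a defining chain with non-zero
variation satisfies \eqref{e.unbranched}. Then it is a canal, and it is
dense because its axis accumulates on the principal set. By
Theorem~\ref{t.canal}(c), $f$ has a point of period two, contrary to the
assumption.
\end{proof}

\section{Remarks and Problems}\label{s.problems}

The essential use of \eqref{e.unbranched} is in Lemma~\ref{l.constant}.
When a crosscut passes the mouth of a large side branch, its endpoints
can no longer be joined to their predecessors by small continua. The
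function $W_H$ may then jump, and our construction of tracks breaks down.

\begin{problem}[Branched channels]
Does Theorem~\ref{t.canal}(c) remain true if \eqref{e.unbranched} is
weakened to $\diam Q_n\to0$, for a prime end whose principal set is
$\partial X$?
\end{problem}

A positive answer would give a point of period at most two for every
self-map of a tree-like plane continuum.

If a Wada continuum has several canals, the variations of $f$ and
$f^{-1}$ might be carried by different ones. For homeomorphisms which
extend to the plane this is excluded by Bell's theorem \cite{bell78}, but
Proposition~\ref{p.direction} compares tracks along one axis only.

\begin{problem}[Several canals]
Does every homeomorphism of a Wada continuum with $k\geq2$ canals have a
fixed point?
\end{problem}

Finally, a fixed point free self-map of a Wada continuum with one canal
would have variation $-1$, only outward tracks, and a point of period
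two. We have not found a contradiction between these properties.

\begin{problem}[Non-injective maps]
Does a Wada continuum with one canal have the fixed point property for
all continuous maps?
\end{problem}

\end{document}
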